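\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\db}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\car}{\Gamma}
\newcommand{\XS}{\widehat{X}_S}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Short proofs for the diffusion on a characteristic foliation]
{Short proofs for the canonical diffusion on a surface in a
three-dimensional contact sub-Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

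\begin{abstract}
Barilari, Boscain, Cannarsa and Habermann showed that the
Laplace--Beltrami operators induced on a surface by the Riemannian
approximations of a three-dimensional contact sub-Riemannian manifold
converge, and that the diffusion generated by the limit avoids elliptic
characteristic points but can reach hyperbolic ones. We give short
proofs of these results for surfaces of class $C^2$. The convergence is
read off from one identity between two-forms. The behaviour at
characteristic points follows from one explicit quadratic form, whose
derivative along the leaves is given by the Cayley--Hamilton theorem.
We need neither a distinction between nodes and foci nor an expansion of
the drift. An example shows that the expansion used in the original
proof can fail at a focus.
\end{abstract}

\maketitle

\section{Introduction}

A contact structure cuts out a singular foliation on any embedded
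surface, and this foliation is a basic tool of contact topology, see
Geiges~\cite{geiges}. When the contact planes carry a metric, further
objects can be attached to the surface by Riemannian approximation.
Balogh, Tyson and Vecchi~\cite{BTV} and Veloso~\cite{veloso} obtain a
Gaussian curvature in this way. Barilari, Boscain, Cannarsa and
Habermann~\cite{BBCH} obtain a diffusion along the leaves and decide
which non-degenerate singular points it can reach. Barilari and
Habermann~\cite{BH} write its generator in divergence form and extend the
approximation result to smooth hypersurfaces in all dimensions, with
inaccessibility established in model cases. Adami, Boscain, Prandi and
Tessarolo~\cite{ABPT} study the associated Schr\"odinger equation. The
purpose of this note is to give short and self-contained proofs of the
theorems of~\cite{BBCH}.

We keep the setting of that paper. Let $(M,D,g)$ be a three-dimensional
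contact sub-Riemannian manifold, and let $(X_1,X_2)$ be an orthonormal
frame for $D$. The contact form $\omega$ is fixed by $\ker\omega=D$ and
$\db\omega(X_1,X_2)=-1$, and the Reeb vector field $X_0$ by
$\omega(X_0)=1$ and $\db\omega(X_0,\cdot)=0$. Then $[X_1,X_2]-X_0$ lies
in $D$. We consider a surface $S=\{u=0\}$, where $u\in C^2(M)$ and
$\db u\neq 0$ on $S$, and we set
\begin{equation*}
  w=(w_1,w_2)=(X_2u,-X_1u)\;,
\end{equation*}
regarded as a column vector. The zeros of $w$ on $S$ are the
\emph{characteristic points}, and they form a closed set $\car(S)$. Such
a point is \emph{elliptic} if the horizontal Hessian
$\hess u=(X_iX_ju)_{i,j=1,2}$ has positive determinant there, and
\emph{hyperbolic} if this determinant is negative. On
$S\setminus\car(S)$, put
\begin{equation}\label{defn:main}
  \XS=\frac{w_1X_1+w_2X_2}{|w|}\;,\qquad
  b=\frac{X_0u}{|w|}\;,\qquad
  \Delta_0=\XS^2+b\XS\;.
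\end{equation}
The unit vector field $\XS$ spans $D\cap TS$, and its integral curves are
the leaves of the characteristic foliation. For $\eps>0$, let $g_\eps$ be
the restriction to $S$ of the Riemannian metric with orthonormal frame
$(X_1,X_2,\sqrt{\eps}X_0)$, and let $\Delta_\eps$ be its
Laplace--Beltrami operator.

\begin{thm}[{\cite[Theorem~1.1]{BBCH}}]\label{thm:conv}
  If $f\in C_c^2(S\setminus\car(S))$, then $\Delta_\eps f\to\Delta_0f$
  uniformly on $S\setminus\car(S)$ as $\eps\to 0$.
\end{thm}

Let $(\xi_t)_{t<\zeta}$ be the diffusion on $S\setminus\car(S)$ with
generator $\frac12\Delta_0$ and lifetime $\zeta$. It \emph{reaches} a
point $x\in\car(S)$ if $\zeta<\infty$ and $\xi_t\to x$ as
$t\uparrow\zeta$.

\begin{thm}[{\cite[Theorem~1.3]{BBCH}}]\label{thm:elliptic}
  For every starting point in $S\setminus\car(S)$, almost surely $\xi_t$
  does not converge to an elliptic characteristic point as
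  $t\uparrow\zeta$. In particular, the set of elliptic characteristic
  points is inaccessible.
\end{thm}

A \emph{separatrix} of a hyperbolic characteristic point is a leaf which
converges to that point at one of its ends.

\begin{propn}[{\cite[Proposition~1.4]{BBCH}}]\label{propn:hyperbolic}
  If the diffusion starts on a separatrix of a hyperbolic characteristic
  point $x$, then it reaches $x$ with positive probability.
\end{propn}

The last statement concerns the Heisenberg group, ${\rm SU}(2)$ and
${\rm SL}(2,\R)$, with left-invariant frames satisfying
\begin{equation}\label{eq:model}
  [X_1,X_2]=X_0\;,\quad [X_0,X_1]=\kappa X_2\;,\quad
  [X_0,X_2]=-\kappa X_1\;,
\end{equation}
where $\kappa=0$, $\kappa=4k^2$ and $\kappa=-4k^2$, respectively, for some
$k>0$. In these three cases, let $h(r)$ be $r$, $k^{-1}\sin(kr)$ and
$k^{-1}\sinh(kr)$. Let $I=(0,\frac{\pi}{k})$ if $\kappa>0$, and
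$I=(0,\infty)$ otherwise.

\begin{thm}[{\cite[Theorem~1.5]{BBCH}}]\label{thm:model}
  On the surface parameterised by
  $\exp(r\cos\theta\,X_1+r\sin\theta\,X_2)$, for $r\in I$ and
  $\theta\in[0,2\pi)$, we have
  \begin{equation*}
    \Delta_0=\frac{\pt^2}{\pt r^2}+\frac{2h'(r)}{h(r)}\frac{\pt}{\pt r}\;.
  \end{equation*}
  Thus the diffusion along a leaf is, respectively, a Bessel, Legendre or
  hyperbolic Bessel process of order~$3$.
\end{thm}

The proof of Theorem~\ref{thm:conv} in~\cite{BBCH} computes the Lie
bracket of an orthogonal frame and then the divergences of the normalised
frame. We use the same frame, up to sign, but need only one value of
$\db\omega$ on it. This step streamlines known ideas: the divergence form
of $\Delta_0$ is due to~\cite{BH}, and adapted coframes are used for
curvature computations in~\cite{veloso} and by Barilari, Bellini and
Pinamonti~\cite{BBP}.

The larger change is in Theorem~\ref{thm:elliptic} and
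Proposition~\ref{propn:hyperbolic}. In~\cite{BBCH}, one separates foci,
nodes and saddles, expands $b$ in arc length using the local phase
portrait and the Hartman--Grobman theorem, and applies the classification
of singular points of Cherny and Engelbert~\cite{CE}. From that argument
we retain the reduction to a leaf, the scale function and the observation
that the linearisation of the foliation has trace one. The rest is
replaced by a single function $Q$, comparable to $|w|^2$ near an elliptic
point, which satisfies
\begin{equation*}
  0<\XS Q<2bQ\;.
\end{equation*}
These two inequalities force the scale function to diverge. The function
$Q$ is an instance of Lyapunov's classical method of quadratic forms, see
Khalil~\cite[Section~4.3]{khalil}, and it is modelled on the energy of a
damped oscillator. Avoiding the expansion of $b$ also closes a gap,
because the expansion at a focus stated in~\cite[Lemma~3.1]{BBCH} does not
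hold in general. Here and throughout, we refer to the arXiv version
of~\cite{BBCH}.

Section~\ref{sec:LB} contains the proof of Theorem~\ref{thm:conv}, and
Section~\ref{sec:process}, which is independent of it, contains the proofs
of Theorem~\ref{thm:elliptic} and Proposition~\ref{propn:hyperbolic}. In
Section~\ref{sec:examples}, we derive Theorem~\ref{thm:model} by one
computation for all three groups, and we give the counterexample to the
expansion at a focus.

\section{Laplace--Beltrami operators in an adapted coframe}
\label{sec:LB}

We write $\Delta_\eps$ by a formula which remains meaningful at $\eps=0$.
All objects in this section live on $S\setminus\car(S)$.

Let $N=(-w_2X_1+w_1X_2)/|w|$. Then $(\XS,N)$ is an orthonormal frame for
$D$ with $\db\omega(\XS,N)=-1$. Since $Nu=|w|$, the vector field
$Y=X_0-bN$ is tangent to $S$. It is $g_\eps$-orthogonal to $\XS$ and has
squared length $b^2+1/\eps$. Let $(\sigma,\alpha)$ be the coframe dual to
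$(\XS,Y)$, which is of class $C^1$ and independent of $\eps$. From
$\omega(\XS)=0$ and $\omega(Y)=1$, we see that $\alpha=\omega|_S$. As
$\db\omega(\XS,Y)=-b\dd\omega(\XS,N)=b$, we get
\begin{equation}\label{eq:dalpha}
  \db\alpha=b\,\sigma\wedge\alpha\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
  Set $m_\eps=\sqrt{1+\eps b^2}$, so that
  $(\sigma,\eps^{-1/2}m_\eps\alpha)$ is an orthonormal coframe for
  $g_\eps$. We have $\db f=(\XS f)\sigma+(Yf)\alpha$. Multiplied by
  $\sqrt{\eps}$, the definition
  $(\Delta_\eps f)\operatorname{vol}_{g_\eps}=\db{*}\db f$ therefore reads
  \begin{equation}\label{eq:LB}
    (\Delta_\eps f)\,m_\eps\,\sigma\wedge\alpha
    =\db\left(m_\eps(\XS f)\,\alpha-\frac{\eps}{m_\eps}(Yf)\,\sigma\right)\;.
  \end{equation}
  As $b$ is of class $C^1$, both $m_\eps\geq 1$ and $\db m_\eps$ are
  continuous on $[0,1]\times(S\setminus\car(S))$. Hence (\ref{eq:LB})
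  extends $(\eps,y)\mapsto(\Delta_\eps f)(y)$ continuously to that set.
  The extension is supported in the compact set
  $[0,1]\times\operatorname{supp}f$, so the convergence as $\eps\to0$ is
  uniform. At $\eps=0$, we have $m_0=1$, and by~(\ref{eq:dalpha}) the right
  hand side of~(\ref{eq:LB}) equals
  \begin{equation*}
    \db\left((\XS f)\,\alpha\right)
    =\left(\XS^2f+b\XS f\right)\sigma\wedge\alpha
    =(\Delta_0f)\,\sigma\wedge\alpha\;.\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  The same argument gives the limit of the Gaussian curvatures $K_\eps$ of
  $g_\eps$, see~\cite[Proposition~1.2]{BBCH}. As in the proof there, $b$ is
  differentiated twice, so we take $u\in C^3(M)$ in this remark. Writing
  $\db\sigma=\beta\,\sigma\wedge\alpha$, the structure equations of the
  orthonormal coframe above yield
  \begin{equation*}
    -K_\eps\,m_\eps\,\sigma\wedge\alpha
    =\db\left(\left(m_\eps b+\XS m_\eps\right)\alpha
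    +\frac{\eps\beta}{m_\eps}\,\sigma\right)\;.
  \end{equation*}
  At $\eps=0$, the right hand side is $\db(b\alpha)$. Thus
  $K_\eps\to-\XS b-b^2$ uniformly on compact subsets of
  $S\setminus\car(S)$.
\end{remark}

\section{The diffusion near a characteristic point}
\label{sec:process}

We first describe the diffusion on a leaf. We then introduce the function
$Q$ and deduce Theorem~\ref{thm:elliptic} and
Proposition~\ref{propn:hyperbolic} from a formula for its derivative.

Let $\gamma\colon(s_-,s_+)\to S\setminus\car(S)$ be the maximal integral
curve of the $C^1$ vector field $\XS$ with $\gamma(0)=\xi_0$. We identify
functions on $S$ with their compositions with $\gamma$, so that $\XS$
becomes the derivative in $s$, denoted by a prime. Then
$\xi_t=\gamma(s_t)$, where
\begin{equation}\label{eq:sde}
  \db s_t=\db B_t+\tfrac12\,b(s_t)\dd t\;,\qquad s_0=0\;,
\end{equation}
for a real Brownian motion $B$, and $\zeta$ is the exit time of $s_t$ from
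$(s_-,s_+)$. The scale function $p$, defined by
\begin{equation*}
  p(0)=0\;,\qquad p'(s)=\exp\left(-\int_0^s b(\tau)\dd\tau\right)\;,
\end{equation*}
is strictly increasing and satisfies $p''=-bp'$. By It\^o's formula,
$p(s_t)$ is a continuous local martingale on $[0,\zeta)$.

Now fix $x\in\car(S)$. Since $\db u\neq0$ and $w(x)=0$, we have
$(X_0u)(x)\neq0$, and we multiply $u$ by a constant to arrange
$(X_0u)(x)=1$. This may reverse the direction of $\gamma$, but it changes
neither $\Delta_0$ nor the type of $x$. Near $x$, the function $b$ is then
positive and comparable to $1/|w|$. Consider the constant matrix
\begin{equation*}
  A=\left((X_jw_i)(x)\right)_{i,j=1,2}=
  \begin{pmatrix}
    X_1X_2u & X_2X_2u\\
    -X_1X_1u & -X_2X_1u
  \end{pmatrix}(x)\;.
\end{equation*}
Its determinant is $\delta=\det(\hess u)(x)$, and its trace is
$([X_1,X_2]u)(x)=(X_0u)(x)=1$. We set
\begin{equation*}
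  Q=|Aw|^2+\delta|w|^2\;.
\end{equation*}
Below, $c$ and $C$ denote positive constants whose values may change from
one occurrence to the next. Note that $|Q|\leq C|w|^2$, and that
$|Aw|\geq c|w|$ if $\delta\neq0$.

\begin{lemma}\label{lem:Q}
  As the point of evaluation tends to $x$ in $S\setminus\car(S)$,
  \begin{equation*}
    \frac{\XS Q}{2b}=|Aw|^2+o\left(|w|^2\right)
    =Q-\delta|w|^2+o\left(|w|^2\right)\;.
  \end{equation*}
\end{lemma}
\begin{proof}
  By~(\ref{defn:main}), we have $\XS w_i=(b/X_0u)\sum_j(X_jw_i)w_j$. Since
  $X_0u$ and $X_jw_i$ are continuous, $\XS w=b\,(Aw+o(|w|))$. Therefore
  \begin{equation*}
    \frac{\XS Q}{2b}
    =\langle Aw,A^2w\rangle+\delta\langle w,Aw\rangle+o\left(|w|^2\right)
    =\langle Aw,A^2w+\delta w\rangle+o\left(|w|^2\right)\;,
  \end{equation*}
  and $A^2w+\delta w=Aw$ by the Cayley--Hamilton theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
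  Suppose that $\gamma$ converges to an elliptic point $x$ at an end
  $s_*\in\{s_-,s_+\}$. We claim that $|p(s)|\to\infty$ as $s\to s_*$. As
  $\delta>0$, the function $Q$ is positive along $\gamma$, and
  Lemma~\ref{lem:Q} shows that, near $s_*$,
  \begin{equation}\label{eq:elliptic}
    0<Q'<2bQ\;.
  \end{equation}
  Since $Q\to0$ at $s_*$, the first inequality forces $s_*=s_-$. The second
  says that $p'\sqrt{Q}$ is decreasing, so $p'\sqrt{Q}\geq c$ near $s_-$.
  Using that $b\sqrt{Q}$ is bounded near $x$, and
  then~(\ref{eq:elliptic}) once more, we obtain
  \begin{equation*}
    p'\geq c\,b\geq\frac{c}{2}\,(\log Q)'\quad\mbox{near }s_-\;.
  \end{equation*}
  As $\log Q\to-\infty$ at $s_-$, integration gives $p\to-\infty$ there,
  which proves the claim.

  Consider now a path for which $\xi_t$ converges to an elliptic point $x$
  as $t\uparrow\zeta$. The image under $\gamma$ of a compact interval is a
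  compact set not containing $x$, so $s_t$ tends to an end $s_*$. Since
  $s_t$ passes through every value between $0$ and $s_*$, it follows that
  $\gamma(s)\to x$ as $s\to s_*$. By the claim, $p(s_t)$ tends to $+\infty$
  or to $-\infty$. This has probability zero, because a continuous local
  martingale is a time-changed Brownian motion,
  see~\cite[Chapter~V, \S1]{RY}.
\end{proof}

The same lemma handles hyperbolic points. Along the way, it shows that a
separatrix has finite length near $x$, which is a special case of a result
of Barilari, Boscain and Cannarsa~\cite[Proposition~1.3]{BBC}.

\begin{proof}[Proof of Proposition~\ref{propn:hyperbolic}]
  Let $\gamma$ converge to $x$ at the end $s_*$. Near $s_*$,
  Lemma~\ref{lem:Q} with $\delta<0$ gives $Q'\geq cb|w|^2$ and
  $Q'\geq 2bQ+|\delta|\,b|w|^2$. Hence, for some $\eta>0$,
  \begin{equation}\label{eq:hyperbolic}
    Q'>c\,|Q|^{1/2}\quad\mbox{and}\quad Q'\geq(2+\eta)\,bQ\;.
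  \end{equation}
  Thus $Q$ is strictly increasing near $s_*$ and tends to zero there, so it
  has no zeros near $s_*$. Integrating the first inequality shows that
  $s_*$ is finite and that $|Q(s)|\geq c\,(s-s_*)^2$ near $s_*$.

  Next, $p$ is bounded near $s_*$. If $s_*=s_+$, this holds because $b>0$
  makes $p'$ decreasing. If $s_*=s_-$, then $Q>0$, and the second inequality
  in~(\ref{eq:hyperbolic}) says that $(p')^{2+\eta}Q$ is non-decreasing.
  Hence $p'(s)\leq C(s-s_-)^{-2/(2+\eta)}$ near $s_-$, which is integrable.

  Let $J$ be an open interval containing $0$, with one endpoint $s_*$ and
  the other in $(s_-,s_+)$, and let $T$ be the exit time of $s_t$ from $J$.
  The interval $J$ is bounded and $b$ is bounded below on it.
  By~(\ref{eq:sde}), the event $\{T=\infty\}$ therefore requires
  $B_{n+1}-B_n\leq C$ for all integers $n\geq0$, so $T<\infty$ almost surely.
  The martingale $p(s_{t\wedge T})$ is bounded, and its initial value lies
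  strictly between the limits of $p$ at the two endpoints of $J$. By
  optional stopping, $s_t$ exits at $s_*$ with positive probability. On
  this event, $\zeta=T<\infty$ and $\xi_t\to x$.
\end{proof}

\section{Model surfaces and an oscillating drift}
\label{sec:examples}

We close with two explicit computations. The first uses~(\ref{eq:dalpha})
to find the drift on the model surfaces. The second shows why the
argument of Section~\ref{sec:process} works with inequalities and not with
an expansion of~$b$.

\subsection{Surfaces ruled by horizontal one-parameter subgroups}

Put $V=\cos\theta\,X_1+\sin\theta\,X_2$ and
$W=-\sin\theta\,X_1+\cos\theta\,X_2$. The relations~(\ref{eq:model}) give
$[V,W]=X_0$ and $[V,X_0]=-\kappa W$.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
  At the point $\exp(rV)$, the coordinate vectors translated to the
  identity on the left are
  \begin{equation*}
    \frac{\pt}{\pt r}=V\quad\mbox{and}\quad
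    \frac{\pt}{\pt\theta}=\int_0^r\e^{-\tau\ad V}W\dd\tau\;,
  \end{equation*}
  by the formula for the differential of the exponential map. The function
  $j(\tau)=-\omega(\e^{-\tau\ad V}W)$ solves $j''=-\kappa j$ with $j(0)=0$
  and $j'(0)=1$, so $j=hh'$. As $\omega$ is left-invariant and
  $\omega(V)=0$, we obtain $\alpha=-\frac12h(r)^2\dd\theta$, which does not
  vanish for $r\in I$. Choosing the sign of $u$ such that $\XS=\pt/\pt r$
  and contracting~(\ref{eq:dalpha}) with $\XS$ yields $(h^2)'=bh^2$, that
  is, $b=2h'/h$. The three resulting operators $\frac12\Delta_0$ are by
  definition the generators of the processes named in the theorem.
\end{proof}

\subsection{A paraboloid without rotational symmetry}

According to~\cite[Lemma~3.1]{BBCH}, if $A$ has non-real eigenvalues, then
$b=2/s+O(1)$ along each leaf, where $s$ is the arc length from the
characteristic point. In the following example, $sb$ has no limit as
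$s\to0$.

In the Heisenberg group, with $X_1=\pt_x-\frac{y}{2}\pt_z$,
$X_2=\pt_y+\frac{x}{2}\pt_z$ and $X_0=\pt_z$, take
$u=z-2x^2-\frac12y^2$. Then $X_0u\equiv1$, and
\begin{equation*}
  w=A\begin{pmatrix}x\\y\end{pmatrix}\quad\mbox{with}\quad
  A=\begin{pmatrix}\frac12&-1\\[0.2em]4&\frac12\end{pmatrix}\;.
\end{equation*}
The eigenvalues of $A$ are $\frac12\pm2\mathrm{i}$, so the origin is a
focus. The leaves project to the spirals $t\mapsto\e^{tA}v$, for
$v\in\R^2\setminus\{0\}$, and $s=\int_{-\infty}^t|w|\dd\tau$. Since
$\e^{\pi A}$ is $\e^{\pi/2}$ times the identity, $sb=s/|w|$ is a periodic
function of $t$. If it were constant, then so would be
\begin{equation*}
  \frac{\db|w|}{\db s}=\frac{\langle Aw,w\rangle}{|w|^2}
  =\frac12+\frac{3w_1w_2}{|w|^2}\;.
\end{equation*}
However, $w$ points in every direction during one period, so this
derivative takes all values in $[-1,2]$. Hence $sb$ oscillates as $s\to0$.
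In particular, $|w|$ is not even monotone along the leaves, whereas $Q$ is,
and the origin is inaccessible by Theorem~\ref{thm:elliptic}.

\end{document}
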